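\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,array}
\usepackage[margin=30mm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\tP}{\mathbf{O}^{+}}
\newcommand{\tO}{\mathbf{O}^{\circ}}
\newcommand{\tU}{\mathbf{U}}
\newcommand{\tS}{\mathbf{S}}
\renewcommand{\arraystretch}{1.3}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[On the order of a solvable factor]{On the order of a solvable factor of a classical group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=HK$ be a factorization of a finite almost simple classical group, with $H$ solvable and $K$ core-free. Li and Xia showed that, with finitely many exceptions, it belongs to one of nine infinite families. For each family, a theorem of Burness and Li gives an integer $\ell$ that divides $|H|$ and is itself the order of a solvable factor. We give a short, computer-free proof of this theorem, based on Hilbert's Theorem 90 and a count of Galois conjugates. The proof shows that the statement needs exactly one correction: for the socle $\Omega_8^+(4)$, the value of $\ell$ is $32640$ rather than $65280$.
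\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A \emph{factorization} of a group $G$ is an equation $G=HK$ in which the \emph{factors} $H$ and $K$ are subgroups. It says precisely that $H$ is transitive on the cosets of $K$. When $G$ is a finite almost simple group with socle $G_0$, one asks for the factorizations in which neither factor contains $G_0$. The exceptional groups of Lie type were treated by Hering, Liebeck and Saxl \cite{HLS}, and the factorizations with maximal factors by Liebeck, Praeger and Saxl \cite{LPS}. We refer to \cite{GLWX} for the later history and the completion of the classification.

Suppose that $G$ is classical and $H$ is solvable. Li and Xia \cite{LX} proved that, with finitely many exceptions,
\[
H\cap G_0\leqs A \quad\mbox{and}\quad B\trianglelefteqslant K\cap G_0
\]
for a triple $(G_0,A,B)$ in Table \ref{tab1}. As in \cite{BL}, a factorization satisfying these conditions in Case j is said to be of \emph{Type I.j}. Here $P_i$ is the stabilizer of a totally singular $i$-space. In Cases 2--9, the group $A$ is the intersection with $G_0$ of a group $U{:}N$, where $U$ is the unipotent radical of the indicated parabolic subgroup and $N$ is the normalizer of a Singer cycle in a Levi factor.

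\begin{table}[ht]
\small
\[
\begin{array}{cllll} \hline
\mbox{Case} & G_0 & A & B & \mbox{Conditions} \\ \hline
1 & {\rm PSL}_{m}(q) & \frac{q^m-1}{(q-1)(m,q-1)}{:}m & q^{m-1}{:}{\rm SL}_{m-1}(q) & m\geqs 2\\
2 & {\rm PSL}_{4}(q) & q^{3}{:}\frac{q^3-1}{(4,q-1)}{:}3 < P_1,P_3 & {\rm PSp}_{4}(q) & \\
3 & {\rm Sp}_{2m}(q) & q^{m(m+1)/2}{:}(q^m-1).m<P_m & \Omega_{2m}^{-}(q) & \mbox{$m \geqs 2$, $q$ even} \\
4 & {\rm Sp}_{4}(q) & q^{3}{:}(q^2-1).2<P_1 & {\rm Sp}_{2}(q^2) & \mbox{$q$ even} \\
5 & {\rm PSp}_{4}(q) & q^{1+2}{:}\frac{q^2-1}{2}.2<P_1 & {\rm PSp}_{2}(q^2) & \mbox{$q$ odd} \\
6 & {\rm PSU}_{2m}(q) & q^{m^2}{:}\frac{q^{2m}-1}{(q+1)(2m,q+1)}.m<P_m & {\rm SU}_{2m-1}(q) & m \geqs 2 \\
7 & \Omega_{2m+1}(q) & (q^{m(m-1)/2}.q^m){:}\frac{q^m-1}{2}.m<P_m & \Omega_{2m}^{-}(q) & \mbox{$m \geqs 3$, $q$ odd} \\
8 & {\rm P}\Omega_{2m}^{+}(q) & q^{m(m-1)/2}{:}\frac{q^m-1}{(4,q^m-1)}.m<P_{m-1},P_m & \Omega_{2m-1}(q) & m \geqs 5 \\
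9 & {\rm P}\Omega_{8}^{+}(q) & q^6{:}\frac{q^4-1}{(4,q^4-1)}.4<P_1,P_3,P_4 & \Omega_{7}(q) & \\ \hline
\end{array}
\]
\caption{The nine families of Li and Xia}
\label{tab1}
\end{table}

Table \ref{tab1} bounds $H$ from above. The main theorem of Burness and Li \cite[Theorem 1]{BL} bounds it from below, and our aim is to give a short proof of that result. The statement below is theirs, apart from the last row of Table \ref{tab2}.

\begin{theorem}\label{t:main}
Let $G=HK$ be a Type I.j factorization of an almost simple classical group with socle $G_0$, and let $(G_1,H_1,K_1,\ell)$ be the corresponding entry of Table $\ref{tab2}$, so that $G_1$ is almost simple with socle $G_0$. Then
\begin{itemize}
\item[{\rm (i)}] $G_1=H_1K_1$ is a Type I.j factorization; and
\item[{\rm (ii)}] $|H_1|=\ell$, and $\ell$ divides $|H|$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\small
\[
\begin{array}{llllc} \hline
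\mbox{Case} & G_1 & H_1 & K_1 & \ell \\ \hline
1 & {\rm PGL}_{m}(q) & \frac{q^m-1}{q-1} & P_1 & \frac{q^m-1}{q-1} \\
2 & \mbox{See Remark \ref{r:1}} & q^3{:}\frac{q^3-1}{(2,q-1)} & {\rm PGSp}_{4}(q) & \frac{q^3(q^3-1)}{(2,q-1)} \\
3 & {\rm Sp}_{2m}(q) & q^m{:}(q^m-1) & {\rm O}_{2m}^{-}(q) & q^m(q^m-1) \\
4 & {\rm Sp}_{4}(q) & q^2{:}(q^2-1) & {\rm Sp}_{2}(q^2).2 & q^2(q^2-1) \\
5 & {\rm PGSp}_{4}(q) & q^{1+2}{:}(q^2-1) & {\rm PGSp}_{2}(q^2).2 & q^3(q^2-1) \\
6 & {\rm PGU}_{2m}(q) & q^{2m}{:}\frac{q^{2m}-1}{q+1} & N_1 & \frac{q^{2m}(q^{2m}-1)}{q+1} \\
7 & {\rm SO}_{2m+1}(q) & (q^{m(m-1)/2}.q^m){:}\frac{q^m-1}{e} & N_{1}^{-} & \frac{1}{e}q^{m(m+1)/2}(q^m-1) \\
8 & \mbox{See Remark \ref{r:1}} & q^m{:}\frac{q^m-1}{(2,q-1)} & N_1 & \frac{q^{m}(q^m-1)}{(2,q-1)} \\
9,\ q\ne4 & \mbox{See Remark \ref{r:1}} & q^4{:}\frac{q^4-1}{(2,q-1)} & N_1 & \frac{q^4(q^4-1)}{(2,q-1)} \\
9,\ q=4 & \Omega_8^+(4).2 & 2^4{:}\Gamma{\rm L}_1(2^8) & N_1 & 32640 \\ \hline
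\end{array}
\]
\caption{The smallest solvable factors of Type I}
\label{tab2}
\end{table}

\begin{remk}\label{r:1}
In every row of Table \ref{tab2} we have $K_1=N_{G_1}(B)$, labelled as in \cite{BL}. In Case 2, $G_1$ is ${\rm PSL}_4(q).2<{\rm PGL}_4(q)$ if $q\equiv1\pmod 4$, and ${\rm PSL}_4(q)$ otherwise. In Case 7, $e=2$ if $q^m\equiv3\pmod4$, and $e=1$ otherwise. In Case 8, and in Case 9 with $q\ne4$ (where $m=4$), $G_1$ is $\Omega_{2m}^+(q)$ for $q$ even and ${\rm PSO}_{2m}^+(q)$ for $q$ odd. The group ${\rm Sp}_4(2)$ does not occur, since $G_0$ is simple.
\end{remk}

\begin{remk}\label{r:2}
For $G_0=\Omega_8^+(4)$, the value given in \cite[Theorems 1 and 2]{BL} is $4^4(4^4-1)=65280$. This is incorrect, because Proposition \ref{p:exist} below exhibits a Type I.9 factorization with $|H|=32640$. The argument in \cite{BL} overlooks the possibility that an element of primitive prime divisor order centralizes $H\cap U$. The factorization itself is not new: it is the instance $m=q=4$, $I=\{2\}$ of the classification for plus-type groups in \cite[Section 2.2]{F}, although we have not seen the conflict with \cite{BL} pointed out. For every other socle, Theorem \ref{t:main} is exactly \cite[Theorem 1]{BL}.
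\end{remk}

Let us compare our proof with the earlier ones. Burness and Li establish (i) one family at a time, starting from factorizations in \cite{LX}. In the symplectic, unitary and plus-type cases they find the conjugacy classes of the unipotent elements of $H_1$, compute fixed point numbers from centralizer orders, and apply the orbit counting lemma. Four small socles are handled with {\sc Magma}. More recently, Feng, Li, Li, Wang, Xia and Zou \cite{F} have classified all solvable factors, a much stronger result from which the minimal orders can be extracted. Their work describes the transitive subgroups of $\Gamma{\rm L}_1$, the submodules of $U$ and the orbits of these submodules. It leaves six small socles to {\sc Magma} and refers to \cite{BL} for Cases 2, 5 and 7.

Here we need no class or centralizer data, no classification of submodules, no previously known factorizations and no computer. Part (i) comes from the additive form of Hilbert's Theorem 90. The main step in (ii) shows that if $H$ normalizes a subgroup of primitive prime divisor order, then all the elements of trace $1$ in a certain finite field are Galois conjugate. This happens only for the extensions $\F_4/\F_2$ and $\F_{16}/\F_4$, and the second of these produces the last row of Table \ref{tab2}. Cases 5 and 7 are settled by comparing orbit lengths.

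Several ingredients are borrowed. The use of a primitive prime divisor, and the assertion that $U\leqs H$ in Cases 5 and 7, come from \cite{BL}. The description of $U$ by linearized polynomials was introduced to this subject in \cite{F}, and trace forms of this kind appear already in the work of Delsarte and Goethals \cite{DG}. In Case 3, our group $H_1$ is the Borel subgroup of ${\rm Sp}_2(q^m)$ used by Guralnick and Saxl \cite{GS}. The special behaviour of quadratic extensions of $\F_2$ and $\F_4$ is familiar from antiflag transitive groups \cite{CK} and from \cite{LPS}.

We follow \cite{KL} for notation, and we use the basic facts on forms, isomorphisms and automorphisms of classical groups in \cite[Chapter 2]{KL} without further comment. Maps act on the right, $q=p^f$ with $p$ prime, and $a_p$ is the largest power of $p$ dividing the integer $a$.

The proof occupies Section \ref{s:proof}. After treating Case 1 and choosing coordinates, we construct the factorizations in Section \ref{ss:exist}. Divisibility is proved in Sections \ref{ss:red}--\ref{ss:even}.

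\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We will use two classical results. By Hilbert's Theorem 90, if $E$ is a finite extension of $\F_q$, then the kernel of $\Tr_{E/\F_q}$ is $\{b^q-b : b\in E\}$. By Zsigmondy's theorem \cite{Z}, if $n\geqs3$ and $p^n\ne64$, then $p$ has multiplicative order $n$ modulo some prime $r$. Such a prime satisfies $r>n$.

\subsection{Linear groups}\label{ss:lin}

\begin{prop}\label{p:lin}
Theorem $\ref{t:main}$ holds in Case $1$.
\end{prop}

\begin{proof}
A Singer cycle of ${\rm PGL}_m(q)$ is regular on $1$-spaces, which gives (i). The group $B$ fixes a unique $1$-space or a unique hyperplane, and $K\cap G_0$ must fix it too. Hence $\ell$ divides $|G_0:K\cap G_0|=|G_0K:K|$, which divides $|G:K|$ and therefore $|H|$.
\end{proof}

\subsection{Coordinates for the remaining groups}\label{ss:coord}

We apply the isomorphisms ${\rm PSL}_4(q)\cong{\rm P}\Omega_6^+(q)$ and ${\rm PSp}_4(q)\cong\Omega_5(q)$ in Cases 2 and 5, a graph automorphism in Case 4, and an automorphism making $B$ reducible in Case 9. This leaves four types:
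\[
\begin{array}{lllll}
\tP: & G_0={\rm P}\Omega_{2m}^+(q), & B=\Omega_{2m-1}(q), & m\geqs3 & \mbox{(Cases 2, 8, 9)}\\
\tU: & G_0={\rm PSU}_{2m}(q), & B={\rm SU}_{2m-1}(q), & m\geqs2 & \mbox{(Case 6)}\\
\tS: & G_0={\rm Sp}_{2m}(q), & B=\Omega_{2m}^-(q), & m\geqs2,\ q \mbox{ even} & \mbox{(Cases 3, 4)}\\
\tO: & G_0=\Omega_{2m+1}(q), & B=\Omega_{2m}^-(q), & m\geqs2,\ q \mbox{ odd} & \mbox{(Cases 5, 7).}
\end{array}
\]
In type $\tS$, the group $B$ fixes a unique quadratic form $\delta$ polarizing to the symplectic form. In the other types it fixes a unique $1$-space $\delta$ of the natural module $V$. Let $\Delta$ be the $G_0$-orbit of $\delta$.

Put $k=2m$ in type $\tU$ and $k=m$ otherwise. Let $E=\F_{q^k}$, write $|E|=p^n$, and set $T=\Tr_{E/\F_q}$. Then $Q(x,y)=T(xy)$ is a quadratic form of plus type on the $\F_q$-space $E^2$; let $\beta$ be its polar form. We realize the four geometries as follows.
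\begin{itemize}
\item[$\tP$:] $V=E^2$, with the form $Q$.
\item[$\tU$:] $V=E^2$, where $\mu\in\F_{q^2}$ acts by $(x,y)\mapsto(\mu x,\mu^qy)$. The hermitian form is $\Tr_{E/\F_{q^2}}(xy')+\Tr_{E/\F_{q^2}}(x'y)^q$, so the norm of a vector $v$ is $Q(v)$.
\item[$\tS$:] $V=E^2$, with the form $\beta$. The quadratic forms polarizing to $\beta$ are $Q_v=Q+\beta(v,\cdot)^2$ for $v\in V$. The Arf invariant of $Q_v$ is $Q(v)^2$, so $Q_v$ is of minus type if and only if $\Tr_{\F_q/\F_2}(Q(v))=1$.
\item[$\tO$:] $V=E^2\oplus\F_q$, with $Q(x,y,t)=T(xy)+\nu t^2$ for a nonsquare $\nu\in\F_q$. Since $(0,0,1)^\perp$ is of plus type, $v^\perp$ is of minus type if and only if $Q(v)$ is a nonzero square.
\end{itemize}

Set $q_0=2$ in type $\tS$ and $q_0=q$ otherwise, and define
\[
\Lambda=\{v\in V \,:\, \Tr_{\F_q/\F_{q_0}}(Q(v))=1\}.
\]
Then $\Delta=\{Q_v : v\in\Lambda\}$ in type $\tS$, and $\Delta=\{\la v\ra : v\in\Lambda\}$ otherwise (in type $\tP$, we scale the form to arrange this). The first coordinate $x$ maps $\Lambda$ onto $E^\times$, and every fibre has size $p^n/q_0$, or $q^m$ in type $\tO$. So $|\Delta|=\frac12q^m(q^m-1)$ in type $\tO$. In the other types,
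\begin{equation}\label{e:delta}
|\Delta|=\frac{p^n(p^n-1)}{q_0z},\qquad
\ell=\left\{\begin{array}{ll} 2|\Delta| & \mbox{if $G_0=\Omega_8^+(4)$}\\ q_0|\Delta| & \mbox{otherwise,}\end{array}\right.
\end{equation}
where $z$ is the number of scalar isometries, namely $q+1$ in type $\tU$ and $(2,q-1)$ otherwise.

Let $Y=\{(0,y) : y\in E\}$, a maximal totally singular subspace, and let $U$ be the unipotent radical of its stabilizer. For $\lambda\in E^\times$ and an $\F_q$-linear map $\phi:E\to E$, define
\[
s_\lambda:(x,y)\mapsto(\lambda x,\lambda^{-1}y),\qquad u_\phi:(x,y)\mapsto(x,y+\phi(x)).
\]
(In type $\tO$, maps on $E^2$ are extended so that they fix $(0,0,1)$.) We can write $\phi(x)=\sum_{i=0}^{k-1}a_ix^{q^i}$ for unique $a_i\in E$, and then
\begin{equation}\label{e:conj}
s_\lambda u_\phi s_\lambda^{-1}=u_\psi,\quad\mbox{where}\quad \psi(x)=\lambda\phi(\lambda x)=\sum_{i=0}^{k-1}\lambda^{1+q^i}a_ix^{q^i}.
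\end{equation}
Those $u_\phi$ that are isometries of $V$ form an elementary abelian group $U_0$. We have $U=U_0$ except in type $\tO$, where $U_0=[U,U]$ and the cosets of $U_0$ in $U$ are represented by the isometries
\begin{equation}\label{e:w}
(x,y,t)\mapsto\bigl(x,\ y-\nu a(2t+T(ax)),\ t+T(ax)\bigr)\qquad(a\in E).
\end{equation}

The group $C=\{s_\lambda : \lambda\in E^\times\}$ is a Singer cycle of a Levi factor, and its normalizer there is $N=C{:}m$. We use the same letters for the images of these groups modulo scalars. The coordinates can be chosen so that $A=G_0\cap UN$, unless we are in Case 9 and $A$ fixes a singular $1$-space. Lemma \ref{l:two} will show that the latter configuration admits no factorization.

\subsection{The factorizations}\label{ss:exist}

\begin{prop}\label{p:exist}
In Cases $2$--$9$, the factorization $G_1=H_1K_1$ in Table $\ref{tab2}$ exists, it has the stated type, and $|H_1|=\ell$.
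\end{prop}

\begin{proof}
We leave the last row of the table until the end. In the other rows, $G_1$ is induced by the full isometry group in types $\tU$ and $\tS$, and by ${\rm SO}(V)$ or $\Omega(V)$ in the orthogonal types, according as $q$ is odd or even. So $G_1$ contains $UC$ and acts on $\Delta$ with point stabilizer $K_1$. We need a subgroup of $UC$ of the stated shape that is transitive on $\Delta$.

For $a\in E$, let $u_a=u_\phi$, where
\[
\phi(x)=\left\{\begin{array}{ll} a^2x & \mbox{in type $\tS$}\\ ax^q-(ax)^{1/q} & \mbox{otherwise.}\end{array}\right.
\]
In the second case $T(x\phi(x))=0$, so $u_a$ preserves $Q$. In type $\tU$ it is also $\F_{q^2}$-linear, because $\phi(\mu x)=\mu^q\phi(x)$ for $\mu\in\F_{q^2}$. In type $\tS$ we have $Q(x,y+a^2x)=Q(x,y)+T(ax)^2$, so $u_a$ preserves $\beta$ and sends $Q$ to $Q_{(0,a)}$. It therefore sends $Q_{(x,y)}$ to $Q_{(x,\,y+a^2x+a)}$. In every type, $M=\{u_a : a\in E\}$ is thus a subgroup of $U$, and $C$ normalizes $M$ by \eqref{e:conj}.

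Suppose the type is not $\tO$. Using $C$, we can move any point of $\Delta$ to one labelled by a vector $(1,y)$ with $\Tr_{E/\F_{q_0}}(y)=1$. The element $u_a$ then adds $a^2+a$ or $a-a^{1/q}$ to $y$, and by Hilbert's Theorem 90 this can be any element of trace $0$. So $MC$ is transitive on $\Delta$. The map $a\mapsto u_a$ is injective (in types $\tP$ and $\tU$, because $k\geqs3$) and $C$ contains the scalar isometries. Hence $H_1=M{:}C$ has shape $p^n{:}\frac{p^n-1}{z}$, as required.

In type $\tO$, take $H_1=U{:}D$, where $D$ has index $e$ in $C$ (note that $e=1$ if $m=2$). If $e=2$ then $-1$ is a nonsquare in $E$, so one of the two vectors of $\Lambda$ spanning a given point has $x$ a square. For either value of $e$, we can therefore use $D$ to achieve $x=1$. We then use \eqref{e:w} to achieve $t=0$, and finish with $M$ as before.

Finally, let $G_0=\Omega_8^+(4)$, so $E=\F_{256}$. The kernel of $\Tr_{E/\F_{16}}$ is $\F_{16}$, so the maps $u_\phi$ with $\phi(x)=ax^{16}$ and $a\in\F_{16}$ preserve $Q$. They form a group $M_1$ of order $16$, normalized by $C$ and by the semilinear map $\tau:(x,y)\mapsto(x^2,y^2)$. Set
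\[
G_1=G_0\la\tau\ra,\qquad H_1=M_1{:}(C{:}\la\tau\ra).
\]
Then $|G_1:G_0|=2$, $|H_1|=16\cdot255\cdot8=32640$ and $H_1\cap G_0=M_1N\leqs A$. Two vectors $(1,y)\in\Lambda$ lie in the same $M_1$-orbit if they give the same value of $\alpha=\Tr_{E/\F_{16}}(y)$. The possible values of $\alpha$ are the four roots of $\alpha^4+\alpha+1$. This polynomial is irreducible over $\F_2$, so $\la\tau\ra$ permutes them transitively. Hence $H_1$ is transitive on $\Delta$.
\end{proof}

\subsection{A reduction}\label{ss:red}

From now on, $G=HK$ is a factorization in one of Cases 2--9, and it remains to show that $\ell$ divides $|H|$.

Since $K\cap G_0$ normalizes $B$, it fixes $\delta$. An automorphism of $G_0$ that is not induced by a semilinear map of $V$ exists only for ${\rm Sp}_4(q)$ and ${\rm P}\Omega_8^+(q)$. It maps $B$ to a field extension subgroup ${\rm Sp}_2(q^2)$, which fixes no quadratic form, or to an irreducible $\Omega_7(q)$, respectively (see \cite[Tables 8.14 and 8.50]{BHR}). So it cannot normalize $K\cap G_0$. Hence $K$ is induced by semilinear maps, and it fixes $\delta$ by uniqueness.

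Now $G_0K=(H\cap G_0K)K$. On replacing $G$ by $G_0K$ and $H$ by $H\cap G_0K$, we may therefore assume that
\begin{center}
\emph{$G$ is induced by semilinear maps, $G$ preserves $\Delta$, and $H$ is transitive on $\Delta$.}
\end{center}
In particular, $|\Delta|$ divides $|H|$. Put $H_0=H\cap G_0$. The index $|H:H_0|$ divides
\begin{equation}\label{e:out}
2f(2,q-1)^2,\qquad 2f(2m,q+1),\qquad f,\qquad 2f
\end{equation}
in types $\tP$, $\tU$, $\tS$ and $\tO$, respectively.

\begin{lem}\label{l:orb}
The following hold.
\begin{itemize}
\item[{\rm (i)}] If $\Gamma\subseteq\Delta$ is $H_0$-invariant, then the denominator of $|\Gamma|/|\Delta|$, in lowest terms, divides $|H:H_0|$.
\item[{\rm (ii)}] Suppose the type is $\tP$ or $\tO$, and $|H:H_0|\leqs p^{n/2}$. If $X$ is a proper nonzero additive subgroup of $E$, then $\Delta_X=\{\la v\ra : v\in\Lambda,\ x\in X\}$ is not $H_0$-invariant.
\end{itemize}
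\end{lem}

\begin{proof}
As $H_0$ is normal in the transitive group $H$, its orbits have equal length and their number divides $|H:H_0|$. This gives (i). If $|X|=p^i$, then $|\Delta_X|/|\Delta|=(p^i-1)/(p^n-1)$ has denominator $(p^n-1)/(p^{(i,n)}-1)>p^{n/2}$, so (ii) follows from (i).
\end{proof}

\begin{lem}\label{l:two}
The following hold in type $\tP$.
\begin{itemize}
\item[{\rm (i)}] If $m=4$, then $H_0$ fixes no singular $1$-space.
\item[{\rm (ii)}] If $q=2$ and $m$ is even, then $H=H_0$.
\end{itemize}
\end{lem}

\begin{proof}
In both parts $|H:H_0|\leqs q^2\leqs p^{n/2}$ by \eqref{e:out}, so Lemma \ref{l:orb}(ii) applies. If $H_0$ fixes a singular $1$-space, choose coordinates so that this is $\la(0,1)\ra$. Then $H_0$ preserves the set of points of $\Delta$ orthogonal to it. This set is $\Delta_{\ker T}$, so we have a contradiction and (i) follows.

In (ii), we now know that $H_0$ fixes $Y$. It is irreducible on $V/Y$ by Lemma \ref{l:orb}(ii), hence also on the dual module $Y$. For $h\in H$, the $H_0$-invariant subspace $Y\cap Y^h$ is therefore $0$ or $Y$, and so it has even codimension in $Y$. Thus $h$ preserves each of the two families of maximal totally singular subspaces, which means that $h\in\Omega_{2m}^+(2)$.
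\end{proof}

By part (i), we may assume in all cases that $H_0\leqs UN$. Put $W=H\cap U$.

\subsection{Odd-dimensional orthogonal groups}\label{ss:odd}

\begin{prop}\label{p:odd}
In type $\tO$, we have $U\leqs H$ and $\ell$ divides $|H|$.
\end{prop}

\begin{proof}
Here $|H:H_0|\leqs2f<q\leqs p^{n/2}$. By Lemma \ref{l:orb}(ii), $V/Y^\perp$ is an irreducible $\F_pH_0$-module, and so is its dual $Y$. The group $UN$ acts on $Y^\perp=\{(0,y,t)\}$ with kernel $U_0$, and it is trivial on $Y^\perp/Y$. By \eqref{e:w}, $U/U_0$ acts as the full group of translations of the affine space $\{(0,y,1)\}$, so $U/U_0\cong Y$ as modules. Therefore $W\leqs U_0$ or $WU_0=U$.

Suppose $W\leqs U_0$. Then the nontrivial solvable group $H_0/W$ acts on $Y^\perp$, and it is faithful and irreducible on $Y$. A minimal normal subgroup $L$ of $H_0/W$ thus fixes no nonzero vector of $Y$, and so it is a $p'$-group. By Maschke's theorem, the fixed space of $L$ on $Y^\perp$ is a $1$-space complementary to $Y$. This $1$-space is $H_0$-invariant, and after conjugating $H$ by an element of $U$ we may assume that it is $\la(0,0,1)\ra$. Then $H_0$ preserves the set of points of $\Delta$ with $t=0$, which has size $|\Delta|/q$. This contradicts Lemma \ref{l:orb}(i). Hence $WU_0=U$, and since $U_0=[U,U]$ lies in the Frattini subgroup of $U$, we get $W=U$.

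So $|H|$ is divisible by $|U|=q^{m(m+1)/2}$, as well as by $\frac12(q^m-1)$. This suffices if $q^m\equiv3\pmod4$. If $q^m\equiv1\pmod4$, then
\[
(p^n-1)_2\geqs4n_2\geqs4f_2.
\]
(This is clear for $n$ odd, while $(p^n-1)_2=\frac12(p^2-1)_2\,n_2$ for $n$ even.) As $H\cap{\rm SO}(V)$ has index dividing $f$ in $H$, it contains an involution. This involution has a nondegenerate eigenspace of dimension at least $3$, which contains a vector of $\Lambda$. So the point stabilizers in $H$ have even order, and $2|\Delta|=q^m(q^m-1)$ divides $|H|$.
\end{proof}

\subsection{Symplectic, unitary and plus-type orthogonal groups}\label{ss:even}

In the remaining types $U$ is abelian, so $UH_0$ normalizes $W$. Also note that $n\geqs[E:\F_{q_0}]\geqs3$. In view of \eqref{e:delta}, we must show that $|H|$ is divisible by $p^n$, or by $2^7$ when $G_0=\Omega_8^+(4)$. Since $H_0/W$ embeds in $N=C{:}m$, we know that
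\begin{equation}\label{e:p}
|\Delta|_p=p^n/q_0 \quad\mbox{divides}\quad m\,|H:H_0|\,|W|.
\end{equation}
We first deal with the exception in Zsigmondy's theorem.

\begin{prop}\label{p:64}
In types $\tP$, $\tU$ and $\tS$, if $p^n=64$ then $\ell$ divides $|H|$.
\end{prop}

\begin{proof}
First let $G_0$ be one of ${\rm Sp}_{12}(2)$, ${\rm Sp}_6(4)$, ${\rm Sp}_4(8)$, ${\rm PSU}_6(2)$ and $\Omega_{12}^+(2)$, so $q_0=2$. By \eqref{e:out} and Lemma \ref{l:two}(ii), $m|H:H_0|$ divides $18$. Hence $|W|\geqs16$ by \eqref{e:p}. Moreover $7$ divides $|\Delta|$, so $UH_0$ contains the subgroup of order $7$ in $C$. No integer $1+2^i$ is divisible by $7$, so by \eqref{e:conj} this subgroup is semiregular on $W\setminus\{1\}$. Thus $|W|\equiv1\pmod7$, which forces $|W|\geqs64$.

The only other group is $G_0=\Omega_6^+(4)$. Here $|\Delta|=16\cdot63$, $m=3$ and $|H:H_0|$ divides $4$. So $W\ne1$, and $UH_0$ contains the subgroup of order $21$ in $C$. The integers $1+4^i$ are coprime to $21$, so $|W|\equiv1\pmod{21}$ and again $|W|\geqs64$.
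\end{proof}

\begin{prop}\label{p:main}
In types $\tP$, $\tU$ and $\tS$, if $p^n\ne64$ then $\ell$ divides $|H|$.
\end{prop}

\begin{proof}
Let $r$ be a prime modulo which $p$ has order $n$. Then $r$ divides neither $z$ nor $m|H:H_0|$, so it divides $|\Delta|$ and $|H_0|$. Choose $\lambda\in E^\times$ of order $r$, and put $c=s_\lambda$ and $R=\la c\ra$. By Sylow's theorem, every subgroup of order $r$ in $UN$ is $U$-conjugate to $R$, so we may assume that $R\leqs H_0$.

Write $|W|=p^i$. If $R$ acts nontrivially on $W$, then $r$ divides $|{\rm GL}_i(p)|$, so $i\geqs n$ and we are done. Assume from now on that $R$ centralizes $W$. Every subgroup of order $r$ in $H_0$ lies in $H_0\cap UR=W\times R$. So $R$ is the only one, and it is normal in $H$.

\medskip

\noindent\textbf{Claim.} \emph{We have $(q_0,n,r)=(2,4,5)$ or $(4,8,17)$, and $n$ divides $|H:C_H(R)|$.}

\medskip

Each element of $H$ is induced by a semilinear map $g$ such that
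\begin{equation}\label{e:lift}
Q(v^g)=Q(v)^\sigma\quad\mbox{for all $v\in V$,}
\end{equation}
where $\sigma$ is the automorphism of $\F_q$ associated with $g$. In types $\tP$ and $\tU$ this is achieved by scaling $g$, since $H$ preserves $\Delta$. In type $\tS$ it holds because $Q$ is the only form $Q_v$ fixed by $R$, so $H$ fixes $Q$. Let $\hat H$ be the group of all these maps $g$. It is transitive on $\Lambda$, and it normalizes the linear group $\la c\ra$ because $r$ does not divide $z$.

Regard $V=E^2$ as an $E$-space in the usual way (also in type $\tU$). Then $c+c^{-1}$ is multiplication by $\theta=\lambda+\lambda^{-1}$. Put $F=\F_q(\theta)$ and note that $[E:F]\leqs2$, as $E=\F_p(\lambda)$. If $g\in\hat H$ and $c^g=c^b$, then $g$ conjugates $\theta$ to $\lambda^b+\lambda^{-b}$, which is a polynomial in $\theta$. So $g$ is $F$-semilinear, with respect to an extension of $\sigma$ to $F$ that we also denote by $\sigma$.

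Define $\tilde Q(x,y)=\Tr_{E/F}(xy)$. Applying \eqref{e:lift} to $\mu v$ gives
\[
\Tr_{F/\F_q}\bigl((\mu^\sigma)^2\tilde Q(v^g)\bigr)=\Tr_{F/\F_q}\bigl((\mu^\sigma)^2\tilde Q(v)^\sigma\bigr)\quad\mbox{for all $\mu\in F$.}
\]
The squares span $F$ additively, so $\tilde Q(v^g)=\tilde Q(v)^\sigma$. It follows that the subgroup $\Sigma\leqs{\rm Aut}(F)$ induced by $\hat H$ is transitive on
\[
\tilde Q(\Lambda)=\{\alpha\in F \,:\, \Tr_{F/\F_{q_0}}(\alpha)=1\}.
\]
Write $q_0=p^{f_0}$ and $d=[F:\F_{q_0}]$. Then $d\geqs2$, since $[E:\F_{q_0}]\geqs3$. The set $\tilde Q(\Lambda)$ has $p^s$ elements, where $s=(d-1)f_0$, and thus
\[
2s\leqs p^s\leqs|\Sigma|\leqs df_0\leqs2s.
\]
Equality holds throughout, so $p=d=2$, $f_0\leqs2$ and $\Sigma={\rm Aut}(F)$. Therefore $|E|=q_0^4$, which gives the two possibilities for $(q_0,n,r)$. Moreover, some $g\in\hat H$ conjugates $\theta$ to $\theta^2=\lambda^2+\lambda^{-2}$, and so $c^g=c^{\pm2}$. Both $2$ and $-2$ have order $n$ modulo $r$, and the claim follows.

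\medskip

By the claim, either $q_0=2$ and $G_0$ is one of $\Omega_8^+(2)$, ${\rm Sp}_8(2)$, ${\rm Sp}_4(4)$ and ${\rm PSU}_4(2)$, or $q_0=4$ and $G_0$ is $\Omega_8^+(4)$ or ${\rm PSU}_4(4)$. In each case $m|H:H_0|$ divides $q_0^2$, by \eqref{e:out} and Lemma \ref{l:two}(ii), whereas $|\Delta|_2=q_0^3$. So \eqref{e:p} shows that $W$ contains an element $u_\phi\ne1$. It commutes with $c$, so \eqref{e:conj} gives
\[
\phi(x)=ax^{q_0^2}\quad\mbox{for some $a\in E^\times$.}
\]
In type $\tU$ such a map $u_\phi$ is not $\F_{q^2}$-linear, so this type does not arise.

In the other types, the odd number $|C|=q_0^4-1$ divides $|\Delta|$, and $m|H:H_0|$ is a power of $2$. Hence $C\leqs UH_0$, so $C$ normalizes $W$. By \eqref{e:conj}, the element $s_\mu$ multiplies $a$ by $\mu^{1+q_0^2}$, which takes $q_0^2-1$ values. Thus $|W|\geqs q_0^2$. Since $W\leqs C_H(R)$, the claim now shows that $nq_0^2$ divides $|H|$. This number is $2^4=p^n$ if $q_0=2$, and it is $2^7$ if $G_0=\Omega_8^+(4)$.
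\end{proof}

Together, Propositions \ref{p:lin}, \ref{p:exist}, \ref{p:odd}, \ref{p:64} and \ref{p:main} prove Theorem \ref{t:main}.

\end{document}
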